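\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\bphi}{{\bm{\phi}}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Lhat}{\widehat{L}}
\newcommand{\eT}{e^{\mathrm T}}
\newcommand{\closeremark}{\ $\blacksquare$\medskip}

\title{Marked forests and the total positivity\\ of the generic Lah polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'etr\'eolle and Sokal proved that Toeplitz-totally positive vertex weights
make the generic Lah triangle totally positive, and make its row-generating
polynomials coefficientwise Hankel-totally positive. We give a short proof from
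the definitions, valid for every order of total positivity and in every
partially ordered commutative ring. Some trees of a forest are marked; we
delete the smallest vertex and mark the subtrees that hung from it. Undoing
this step takes two choices, and each choice is recorded by a totally positive
matrix. No lattice paths, generating functions, Riordan arrays or matrix
conjugations are needed, and the only result quoted is the Cauchy--Binet
formula. The same argument gives a Hankel theorem for forests with
level-dependent weights, a case that the original paper left open.
\end{abstract}

\noindent
{\bf Key Words:} Lah polynomial, increasing tree, marked forest,
total positivity, Toeplitz matrix, Hankel matrix.

\medskip\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A15 (Primary); 05A20, 05C05, 15B48 (Secondary).

\tableofcontents

\section{Introduction and statement of main results}

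In 1992, Bergeron, Flajolet and Salvy \cite{BFS} developed a general theory of
increasing trees in which each vertex is weighted according to its number of
children. More recently, P\'etr\'eolle and Sokal \cite{PS} discovered that total
positivity of the weights is inherited, in two different ways, by the
polynomials that count forests of such trees. Their theorem covers at once the
Bell polynomials, the Lah polynomials, and symmetric-function extensions of
both. The purpose of this note is to give it a simpler proof.

We start with the objects. A \term{forest} on a finite set of integers is an
unordered set of rooted trees whose vertex sets partition that set, such that
every child is larger than its parent and the children of each vertex are
linearly ordered. Fix a sequence $\bphi=(\phi_i)_{i\ge0}$ in a commutative
ring $R$. The weight of a forest is $\prod_v\phi_{\deg v}$, where $\deg v$ is
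the number of children of $v$. The \term{generic Lah polynomials} are
$L_{n,k}(\bphi)$, the total weight of the forests on $[n]=\{1,\dots,n\}$ with
$k$ trees, and
\[
   L_n(\bphi,y)\;=\;\sum_{k=0}^n L_{n,k}(\bphi)\,y^k .
\]
The empty forest gives $L_0(\bphi,y)=1$. The weights $1,1,0,0,\dots$ yield the
Bell polynomials, and $1,2,1,0,\dots$ the classical Lah polynomials.

Suppose now that $R$ is partially ordered (see Section~\ref{sec.prelim}), and
order $R[y]$ coefficientwise. A matrix is \term{totally positive of order
$\bm r$}, written $\TP_r$, when none of its minors of size at most $r$ fails to
be nonnegative. The theorem in question is \cite[Theorem~1.1]{PS}:

\begin{theorem}[P\'etr\'eolle--Sokal]\label{thm.main}
Let $R$ be a partially ordered commutative ring, let $1\le r\le\infty$, and put
$\phi_i=0$ for $i<0$. If the Toeplitz matrix $(\phi_{j-\ell})_{j,\ell\ge0}$ is
$\TP_r$ in $R$, then:
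\begin{itemize}
\item[(a)] the triangle $(L_{n,k}(\bphi))_{n,k\ge0}$ is $\TP_r$ in $R$;
\item[(b)] the Hankel matrix $(L_{m+n}(\bphi,y))_{m,n\ge0}$ is $\TP_r$ in $R[y]$;
\item[(c)] the Hankel matrix $(L_{m+n+1,1}(\bphi))_{m,n\ge0}$ is $\TP_r$ in $R$.
\end{itemize}
\end{theorem}

Most of the work in the known proofs goes into finding and factorizing a
\emph{production matrix}, which takes each row of a triangle to the next. In
\cite{PS} this has two stages. First the production matrix $P$ of the Lah
triangle is computed, either by a bijection with labeled \L{}ukasiewicz paths
\cite[Section~3.1]{PS}, or by combining the differential equation of \cite{BFS}
with the theory of exponential Riordan arrays \cite{DFR}
(see \cite[Sections~7 and~8]{PS}). Then, to reach part~(b), $P$ is conjugated by
a binomial matrix and the result is evaluated by an alternating sum
\cite[Section~3.2]{PS}. Zhu \cite{Zhu21,Zhu22} and Sokal \cite{Sokal} have since
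extended the Riordan-array method to wider families. In a different direction,
Zhu \cite{Zhu26} has used Poisson processes to prove a general lifting theorem,
which derives (b) from (c) when $R=\mathbb R$ and $r=\infty$.

Here both stages are replaced by one short count. A \term{marked forest} is a
forest together with a subset of its trees, which we call marked. Its weight is
the weight of the forest times a factor $y$ for each \emph{unmarked} tree. Let
$W_{n,k}\in R[y]$ be the total weight of the marked forests on $[n]$ with
exactly $k$ marked trees. Marking no tree, or every tree, we get
\begin{equation}\label{eq.special}
   W_{n,0}\;=\;L_n(\bphi,y),
   \qquad
   W_{n,k}\big|_{y=0}\;=\;L_{n,k}(\bphi).
\end{equation}
For $\phi_0=1$ the array $W=(W_{n,k})_{n,k\ge0}$ begins
\begin{center}
\small
\begin{tabular}{c|cccc}
$n\setminus k$ & 0 & 1 & 2 & 3\\
\hline
0 & 1\\
1 & $y$ & 1\\
2 & $y^2+\phi_1y$ & $2y+\phi_1$ & 1\\
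3 & $y^3+3\phi_1y^2+(\phi_1^2+2\phi_2)y$
  & $3y^2+6\phi_1y+\phi_1^2+2\phi_2$ & $3y+3\phi_1$ & 1
\end{tabular}
\end{center}

\begin{proposition}[Recurrence for marked forests]\label{prop.rec}
Define matrices $S$ and $B$, with rows and columns indexed from $0$, by
\begin{equation}\label{eq.SB}
   S_{j\ell}=
   \begin{cases}
      \dfrac{j!}{\ell!}\,\phi_{j-\ell} & \text{if } j\ge\ell\\[2mm]
      0 & \text{otherwise}
   \end{cases}
   \qquad\quad
   B_{\ell k}=
   \begin{cases}
      y & \text{if } k=\ell\\
      1 & \text{if } k=\ell+1\\
      0 & \text{otherwise.}
   \end{cases}
\end{equation}
Then the rows $w_n=(W_{n,0},W_{n,1},\dots)$ satisfy $w_{n+1}=w_nSB$ for $n\ge0$.
\end{proposition}

The factor $S$ chooses the children of the smallest vertex, and the factor $B$
decides whether its tree is marked. Thus the recurrence arrives already
factorized, and already contains $y$. Both factors are $\TP_r$ by inspection,
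and a short induction then gives Theorem~\ref{thm.main}.

\medskip
{\bf Remarks.}
1. The product $SB$ equals the conjugated production matrix of
\cite[Proposition~1.4(b)]{PS}; what is new is the way it is obtained. Forests
with distinguished components appear in \cite[Section~1]{Sokal}, as an
interpretation of the analogous array for rooted labeled forests. Removing a
root is the standard decomposition of an increasing tree \cite{BFS}. Column $0$
of the recurrence says that
$L_{n+1}(\bphi,y)=y\sum_i\phi_i\,\partial_y^iL_n(\bphi,y)$, which is the
classical Rodrigues formula for polynomials of binomial type \cite{RKO}; see
\cite{BF} for the link between such operators and increasing trees. Our
contribution is to perform the deletion on marked forests and to \emph{mark the
subtrees that it sets free}.

2. The concluding induction is not new. It is the usual argument for production
matrices \cite{PSZ}, \cite[Section~2.3]{PS}, with roots in the work of Karlin
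\cite{Karlin}, Aigner \cite{Aigner} and Zhu \cite{Zhu13}. We give in full the
few lines of it that are needed.
\closeremark

Marking also resolves a point raised in \cite{PS}. For a vertex $v$ of a forest,
let $c(v)$ be the number of edges $ab$ with $a<v<b$. The \term{level} of $v$
\cite[Definition~3.1]{PS} can be written as
\[
   \lev(v)\;=\;1+c(v)+\#\{\text{roots larger than }v\}.
\]
Given weights $\phi_i^{[L]}\in R$ for $i\ge0$ and $L\ge1$, put
\[
   \Lhat_{n,k}\;=\;\sum_{F}\;\prod_{v}\phi_{\deg v}^{[\lev(v)]},
   \qquad
   L^*_n(y)\;=\;\sum_{k=0}^n y^k\sum_{F}\;\prod_{v}\phi_{\deg v}^{[1+c(v)]},
\]
where in both formulae $F$ runs over the forests on $[n]$ with $k$ trees. If
$\phi_i^{[L]}=\phi_i$ for all $L$, these become $L_{n,k}(\bphi)$ and
$L_n(\bphi,y)$.

\begin{theorem}[Total positivity with level-dependent weights]\label{thm.level}
Put $\phi_i^{[L]}=0$ for $i<0$. If the lower-triangular matrix
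$(\phi_{j-\ell}^{[\ell+1]})_{j,\ell\ge0}$ is $\TP_r$ in $R$, then:
\begin{itemize}
\item[(a)] $(\Lhat_{n,k})_{n,k\ge0}$ is $\TP_r$ in $R$;
\item[(b)] $(L^*_{m+n}(y))_{m,n\ge0}$ is $\TP_r$ in $R[y]$;
\item[(c)] $(\Lhat_{m+n+1,1})_{m,n\ge0}$ is $\TP_r$ in $R$.
\end{itemize}
\end{theorem}

Parts (a) and (c) are in \cite[Section~3.4]{PS}. Part (b) provides an analogue
of Theorem~\ref{thm.main}(b), whose existence was left open in the first remark
after \cite[Corollary~1.3]{PS}.

Section~\ref{sec.prelim} records two elementary facts about minors.
Section~\ref{sec.proofs} proves Proposition~\ref{prop.rec} and
Theorem~\ref{thm.main}. Section~\ref{sec.level}, which is not needed for
Theorem~\ref{thm.main}, proves Theorem~\ref{thm.level}.

\section{Preliminaries}\label{sec.prelim}

A \term{partially ordered commutative ring} is a commutative ring $R$ with
identity, together with a set $\mathcal P$ of \emph{nonnegative} elements that
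contains $0$ and $1$, is closed under sums and products, and satisfies
$\mathcal P\cap(-\mathcal P)=\{0\}$. A polynomial in $R[y]$ is nonnegative when
all its coefficients lie in $\mathcal P$. We never divide in $R$: the quotients
$j!/\ell!$ in \eqref{eq.SB} are integers.

Write $e=(1,0,0,\dots)$. In every matrix product below, the left factor is
\emph{row-finite}, meaning that each of its rows has finitely many nonzero
entries. All sums are therefore finite, and products are associative.

\begin{lemma}[Products and borders]\label{lem.closure}
Let $A$ and $A'$ be $\TP_r$ matrices.
\begin{itemize}
\item[(a)] If $A$ is row-finite, then $AA'$ is $\TP_r$.
\item[(b)] $A$ stays $\TP_r$ when the row $e$ is placed on top of it, or when
   the column $\eT$ is placed to its left.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Cauchy--Binet formula, each $s\times s$ minor of $AA'$ is a finite
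sum of products of an $s\times s$ minor of $A$ and one of $A'$.

(b) Consider a minor that uses the new row. If it omits column $0$, it
vanishes. Otherwise, expanding along that row shows that it is $1$ or a smaller
minor of $A$. For the column version, transpose.
\end{proof}

\section{Proofs of main results}\label{sec.proofs}

\subsection{Deleting the smallest vertex}\label{subsec.delete}

\begin{proof}[Proof of Proposition~\ref{prop.rec}]
In a marked forest $F$ on $[n+1]$, the vertex $1$ is a root. Delete it, mark the
subtrees rooted at its children, and leave all other trees as they are. This
gives a marked forest $F'$ on $\{2,\dots,n+1\}$.

Conversely, fix such an $F'$, with $j$ marked trees. Each $F$ that leads to $F'$
arises exactly once from the following two choices.
\begin{itemize}
\item[1)] Take an ordered list of distinct marked trees of $F'$, remove their
   marks, and make their roots, in this order, the children of a new vertex $1$.
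   There are $j!/\ell!$ lists that leave $\ell$ marked trees unused, and for each
   of them the vertex $1$ has weight $\phi_{j-\ell}$. This gives the factor
   $S_{j\ell}$.
\item[2)] Leave the new tree unmarked (weight $y$, and $F$ has $k=\ell$ marked
   trees), or mark it (weight $1$, and $k=\ell+1$). This gives the factor
   $B_{\ell k}$.
\end{itemize}
The vertices of $F'$ keep their children and the unmarked trees of $F'$ are
untouched, so the remaining factors in the weight of $F$ make up the weight of
$F'$. Summing over $F'$ yields
$W_{n+1,k}=\sum_{j,\ell}W_{n,j}S_{j\ell}B_{\ell k}$.
\end{proof}

\subsection{Total positivity of the two factors}

\begin{lemma}[The factors $S$ and $B$]\label{lem.factors}
If $T=(\phi_{j-\ell})_{j,\ell\ge0}$ is $\TP_r$ in $R$, then $S$ and $B$ are
$\TP_r$ in $R[y]$.
\end{lemma}

\begin{proof}
Expand the minors of $S$ and of $T$ in rows $j_1<\dots<j_s$ and columns
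$\ell_1<\dots<\ell_s$ as sums over permutations $\sigma$. Only those $\sigma$
with $j_a\ge\ell_{\sigma(a)}$ for all $a$ can contribute. For each of them, the
term for $S$ is the term for $T$ times the positive integer
$\prod_a j_a!/\ell_{\sigma(a)}!$, which does not depend on $\sigma$. So each
minor of $S$ is a nonnegative integer multiple of the same minor of $T$.

If $B_{\ell k}$ and $B_{\ell'k'}$ are nonzero and $\ell<\ell'$, then
$k\le\ell+1\le\ell'\le k'$. So only the identity permutation can contribute to a
minor of $B$, and that minor is $0$ or a power of $y$.
\end{proof}

\subsection{Completion of the proof}\label{subsec.complete}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The matrix $M=SB$ is row-finite, and it is $\TP_r$ by Lemmas~\ref{lem.factors}
and~\ref{lem.closure}(a). Since $w_0=e$, Proposition~\ref{prop.rec} shows that
$W$ has rows $e,\,eM,\,eM^2,\dots$. Let $X$ be the matrix with columns
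$\eT,\,M\eT,\,M^2\eT,\dots$. If $W^{(N)}$ consists of rows $0,\dots,N$ of $W$,
and $X^{(N)}$ of columns $0,\dots,N$ of $X$, then
\[
   W^{(N+1)}=\begin{bmatrix} e\\ W^{(N)}M\end{bmatrix},
   \qquad
   X^{(N+1)}=\begin{bmatrix} \eT & MX^{(N)}\end{bmatrix}.
\]
By Lemma~\ref{lem.closure} and induction on $N$, starting from $e$ and $\eT$,
all these matrices are $\TP_r$. Hence $W$ and $X$ are $\TP_r$ in $R[y]$.

(a) Set $y=0$ in the minors of $W$ and use \eqref{eq.special}.

(b) The product $WX$ is $\TP_r$, and its $(m,n)$ entry is
$eM^{m+n}\eT=W_{m+n,0}=L_{m+n}(\bphi,y)$.

(c) We have $L_{n+1}(\bphi,y)=L_{n+1,1}(\bphi)\,y+O(y^2)$. So an $s\times s$
minor of $(L_{m+n+1,1}(\bphi))$ is the coefficient of $y^s$ in the same minor of
$(L_{m+n+1}(\bphi,y))$. For $s\le r$ this is nonnegative by (b).
\end{proof}

\section{Level-dependent weights}\label{sec.level}

\begin{proof}[Proof of Theorem~\ref{thm.level}]
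In a marked forest, put
\[
   \lambda(v)\;=\;1+c(v)+\#\{\text{roots of marked trees that are larger than }v\},
\]
and redefine $W_{n,k}$ by giving each vertex $v$ the weight
$\phi_{\deg v}^{[\lambda(v)]}$. We have $\lambda(v)=1+c(v)$ when no tree is
marked, and $\lambda(v)=\lev(v)$ when all are. So \eqref{eq.special} becomes
$W_{n,0}=L_n^*(y)$ and $W_{n,k}|_{y=0}=\Lhat_{n,k}$.

The deletion in Section~\ref{subsec.delete} preserves $\lambda(v)$ for every
$v>1$, because each edge from $1$ to a vertex $b>v$ is traded for the marked
root $b$. The vertex $1$ itself has $\lambda(1)=\ell+1$. Hence
Proposition~\ref{prop.rec} holds with $\phi_{j-\ell}^{[\ell+1]}$ in place of
$\phi_{j-\ell}$. The proof of Lemma~\ref{lem.factors} used only that $T$ is
lower-triangular and $\TP_r$, so Section~\ref{subsec.complete} gives (a) and (b)
unchanged. Finally, $\lev(v)=1+c(v)$ in a forest with one tree. Therefore
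$L^*_{n+1}(y)=\Lhat_{n+1,1}\,y+O(y^2)$, and (c) follows from (b) as before.
\end{proof}

{\bf Remark.}
Part (b) would be false with $\sum_k\Lhat_{n,k}\,y^k$ in place of $L_n^*(y)$.
Take $\phi_0^{[1]}=1$ and all other weights $0$, so that the hypothesis holds
for $r=\infty$. For $n=0,1,2$ these sums are $1,\,y,\,0$, and the leading
$2\times2$ Hankel minor is $-y^2$.
\closeremark

\end{document}
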